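\documentclass{amsart}
\usepackage{amssymb, amsmath}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\D}{\mathfrak D}
\newcommand{\N}{\mathrm N}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Quadratic forms of Liouville type]{A finiteness theorem for positive definite quadratic forms of Liouville type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive definite quadratic form in an even number $m\geq 4$ of variables is of Liouville type if its representation numbers agree with those of its genus outside the values of finitely many positive definite binary forms. We show that, over all totally real number fields and all $m$ together, there are only finitely many similarity classes of such forms, and that over $\Q$ they exist precisely when $m\leq 16$. Over $\Q$ the finiteness persists, for all $m\geq 3$, when the theta series may also contain a bounded number of newforms without complex multiplication. This extends results of Rankin and Varma on sums of squares to arbitrary forms.
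\end{abstract}

\maketitle

\section{Introduction}

Exact formulas for representation numbers are among the oldest results on quadratic forms. Jacobi expressed the number of representations of $n$ as a sum of four, six or eight squares through divisor sums. For ten squares divisor sums do not suffice, but Liouville found that one more term does. The number of representations is
$$\frac45\sum_{ab=n}\left(\frac{-4}{a}\right)(a^4+16b^4)+\frac85\sum_{x^2+y^2=n}(x+iy)^4 .$$
In more than a hundred notes published between 1860 and 1866 he announced formulas of the same kind for other forms: a divisor sum, corrected when necessary by sums over the representations of $n$ by binary forms (see \cite{Ko69}). In modern terms, the divisor sum is Siegel's average over the genus, and the correction is a coefficient of a combination of cusp forms with complex multiplication (CM). The problem considered here is how far Liouville's list can be continued.

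For sums of squares the answer is known. Rankin \cite{Ra} showed that a correction is always needed beyond eight squares, and Varma \cite{Va} showed that for an even number of squares beyond ten it cannot be made up of CM forms. Thompson \cite{Th} showed that the sum of four squares needs a correction over all but two real quadratic fields. For general forms, two known finiteness theorems cover cases in which no correction occurs. Pfeuffer \cite{Pf} proved the finiteness of one-class genera of rank at least 3 over all totally real fields. A quaternary form over $\Z$ that needs no correction is strictly regular, so the finiteness theorem of Earnest--Kim--Meyer \cite{EKM} applies to it. Formulas with a correction were studied by Kogan \cite{Ko68, Ko69} by means of modular forms.\footnote{See also \cite{Ko71, Ko97}. We have not been able to consult Kogan's papers in full, and special cases over $\Q$ of the results below may be contained in them.}

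Let $L$ be a totally positive definite quadratic lattice over the ring of integers of a totally real field $K$. Write $r(n)$ for the number of $x\in L$ with $Q(x)=n$, and $\rho(n)$ for Siegel's weighted average of this number over the genus of $L$. We say that $L$ is of {\em Liouville type} if its rank is even and at least 4, and there are finitely many totally positive definite binary lattices $M_1,\ldots,M_t$ such that
$$r(n)=\rho(n)\quad\mbox{for every totally positive $n$ not represented by any $M_i$}.$$
Nothing is assumed about the $M_i$, or about $r(n)$ at the remaining $n$. Our main result is the following.

\begin{thm}\label{main}
Only finitely many totally real number fields admit a lattice of Liouville type. Over each of them there are only finitely many similarity classes of such lattices, all ranks being taken together.
\end{thm}

Rank 2 has to be excluded, since a binary lattice satisfies the condition with the classes in its genus as the $M_i$. Over $\Q$ we determine the possible ranks.

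\begin{thm}\label{sixteen}
A $\Z$-lattice of Liouville type and rank $m$ exists if and only if $m\in\{4,6,8,10,12,14,16\}$.
\end{thm}

One may also admit other cusp forms into the formula, as is customary for twelve or twenty-four squares. For a $\Z$-lattice $L$ of rank $m\geq 3$, let $\mathcal F(L)$ be the set of newforms without CM that occur in its theta series, through the Shimura correspondence if $m$ is odd (see Section \ref{newforms}). Let $D$ be the determinant of the Hessian matrix of the primitive integral form similar to $L$.

\begin{thm}\label{few}
Let $L$ be a positive definite $\Z$-lattice of rank $m\geq 3$.
\begin{enumerate}
\item[(a)] There are absolute constants $c, C>0$ such that
$$|\mathcal F(L)|\geq\begin{cases} c\log (mD^{1/m})-C&\mbox{if $m\geq 5$},\\ c\log D/\log\log D-C&\mbox{if $m=3,4$}.\end{cases}$$
In particular, any bound on $|\mathcal F(L)|$ leaves only finitely many similarity classes.
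\item[(b)] Fix $m$ and $h\geq 1$, with $h=1$ if $m\leq 4$. There are only finitely many similarity classes of $L$ for which every newform in $\mathcal F(L)$ has a coefficient field of degree at most $h$.
\end{enumerate}
\end{thm}

By (b), even the newforms of all elliptic curves over $\Q$, together with all CM forms, give formulas for only finitely many primitive quaternary forms.

We refer to \cite{OM} for the theory of lattices. Throughout, $K$ is a totally real field of degree $d$, with discriminant $\Delta$ and ring of integers $\OO$, and $\N$ is the absolute norm. All lattices are totally positive definite. We put $B(x,y)=Q(x+y)-Q(x)-Q(y)$. For a lattice $L$ of rank $m$, let $\n$ be the fractional ideal generated by $Q(L)$, and $\mathfrak v$ the one generated by the numbers $\det(B(x_i,x_j))$ with $x_1,\ldots,x_m\in L$. The ideal $\D=\mathfrak v\n^{-m}$ is integral, and we put $D=\N\D$. Two lattices are {\em similar} if they become isometric when one is scaled by a totally positive element. For given $K$, $m$ and $D$ there are only finitely many similarity classes, by \cite[103:4, 103:5]{OM} and the finiteness of the narrow class group. When $K=\Q$ we always scale $L$ so that $\n=\Z$. When $m=2k$, we let $\chi$ be the character of the extension $K(\sqrt{(-1)^k\det B})/K$.

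The proofs rest on the fact that $r(n)$ is an integer, whereas $\rho(n)$ tends to have a large denominator. The correction disappears when $n$ is exactly divisible by a prime that is inert in the fields of all the $M_i$; Varma uses the prime 3 in this way. In general we have no control over the size of such a prime. In Section \ref{aux} we allow it to be arbitrarily large and control instead the $\ell$-adic order of its contribution to $\rho(n)$, one $\ell$ at a time. Theorem \ref{few} also uses the principle, familiar from Mazur's work \cite{Ma}, that a large Eisenstein congruence requires many eigenforms. To make this independent of the level we use Galois representations at primes that may be ramified.

\section{Preliminaries}

Let $L$ have rank $m\geq 3$. For a prime $\p$ of $K$, let $\beta_\p$ be the density of the image under $Q$ of the Haar probability measure on $L_\p$, relative to the Haar probability measure on $\n_\p$. It is a rational valued function on $\n_\p\setminus\{0\}$, constant on the cosets of $(\OO_\p^\times)^2$. Siegel's theorem \cite{Si} states that for totally positive $n\in\n$,
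\begin{equation}\label{siegel}
\rho(n)=\gamma_m^d\,\Delta^{(1-m)/2}D^{-1/2}\,\N(n\n^{-1})^{m/2-1}\prod_\p\beta_\p(n),\qquad \gamma_m=\frac{(2\pi)^{m/2}}{\Gamma(m/2)},
\end{equation}
the primes being ordered by their norms.

We recall two standard evaluations. Let $\p\nmid 2$, scale $L_\p$ so that $\n_\p=\OO_\p$, and let $s=s_\p\geq 1$ be the rank of $Q$ modulo $\p$. Then $\ord_\p\D\geq m-s$, and $s=m$ if $\p\nmid\D$. There is a sign $\eta$ such that for every unit $n$,
\begin{equation}\label{unit}
\beta_\p(n)=\begin{cases}1-\eta\,\N\p^{-s/2}&\mbox{if $s$ is even},\\ 1+\eta\left(\frac n\p\right)\N\p^{-(s-1)/2}&\mbox{if $s$ is odd}.\end{cases}
\end{equation}
If $m=2k$ and $\p\nmid 2\D$, then for every nonzero $n\in\OO_\p$,
\begin{equation}\label{good}
\beta_\p(n)=(1-\chi(\p)\N\p^{-k})\sum_{i=0}^{\ord_\p n}(\chi(\p)\N\p^{1-k})^i .
\end{equation}

\begin{lem}\label{density}
For each $\p$ there is a generator $n$ of $\n_\p$ with $\beta_\p(n)>0$. For every generator $n$,
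\begin{enumerate}
\item[(a)] $\beta_\p(n)\leq 8^{[K_\p:\Q_2]}$ if $\p\mid 2$;
\item[(b)] $\beta_\p(n)\leq \N\p^{(\ord_\p\D)/3}$ if $\p\nmid 2$, $\p\mid\D$ and $m\geq 4$.
\end{enumerate}
\end{lem}
\begin{proof}
The vectors $x$ for which $Q(x)$ generates $\n_\p$ form a nonempty open set, which gives the first assertion. If $\p\mid2$, the coset $n(\OO_\p^\times)^2$ has measure at least $2^{-[K_\p:\Q_2]-2}$. Since $\beta_\p$ is constant on it and has total integral 1, (a) follows. For (b) we use \eqref{unit}. If $s=1$, then $\beta_\p(n)\leq 2$ and $\ord_\p\D\geq 3$. If $s\geq 2$, then $\beta_\p(n)\leq 4/3<3^{1/3}$.
\end{proof}

For a positive even integer $j$, put
$$w_j=2\prod_{(\ell-1)\mid j}\ell^{1+\ord_\ell j},$$
where $\ell$ runs over primes. The structure of $\Z_\ell^\times$ shows that
\begin{equation}\label{wmin}
\ord_\ell w_j=\min\{\ord_\ell(a^j-1):a\in\Z_\ell^\times\}.
\end{equation}
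Since $j$ has at most $2\sqrt j$ divisors,
\begin{equation}\label{wsize}
\log w_j\leq \log 2j+2\sqrt j\log(j+1)=o(j).
\end{equation}

\section{Auxiliary Primes}\label{aux}

Let $S$ be a finite set of finite primes of $K$. Call a prime $\q\notin S$ {\em $S$-inert} if it is inert in every totally imaginary quadratic extension of $K$ that is unramified at the finite primes outside $S$. We say that $S$ is {\em admissible} for a lattice $L$ of even rank if
\begin{enumerate}
\item[(1)] $S$ contains the divisors of $2\D$ and the primes with $\n_\p\neq\OO_\p$, and
\item[(2)] $r(n)=\rho(n)$ whenever $n$ is totally positive and $\ord_\q n=1$ for some $S$-inert prime $\q$.
\end{enumerate}

\begin{lem}\label{admissible}
A lattice of Liouville type has an admissible set. If $K=\Q$, the set of prime divisors of $2D$ is admissible.
\end{lem}
\begin{proof}
Choose $S$ satisfying (1) and such that all the $M_i$ are unimodular outside $S$. An $S$-inert prime $\q$ is inert in each $K(\sqrt{-\det M_i})$. So $(M_i)_\q$ is unimodular and anisotropic, and it represents no element of odd order. This gives (2).

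Let $K=\Q$. The numbers $r(n)-\rho(n)$ are the coefficients of a cusp form of weight $m/2\geq 2$ and level dividing $2D$. They vanish outside a set of density zero, because the integers represented by a positive definite binary form have density zero. By a theorem of Serre \cite[Th\'eor\`eme 17]{Se}, a cusp form with this property is a linear combination of forms $g(tz)$, where $g$ is a CM newform and $t$ times the level of $g$ divides the original level. The CM field of $g$ is unramified outside $2D$. Hence $a_g(q)=0$ for every $S$-inert $q$, and (2) follows by multiplicativity.
\end{proof}

Let $\mathbb A_K^\times$ be the idele group of $K$, and put
$$U=\prod_{v\mid\infty}\R_{>0}\times\prod_{\p\in S}(\OO_\p^\times)^2\times\prod_{\p\notin S}\OO_\p^\times,\qquad \mathcal C=\mathbb A_K^\times/K^\times U .$$
The group $\mathcal C$ is finite, and we identify it with the Galois group of its class field $H/K$. The class of a prime $\q\notin S$ is the class of a uniformizer $\pi_\q$ at $\q$. Every quadratic extension of $K$ unramified at the finite primes outside $S$ lies in $H$, since its character is trivial on $U$. In particular, {\em all primes in the class of a complex conjugation are $S$-inert}.

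\begin{lem}\label{primes}
Let $\kappa\geq 2$ be an integer, $\chi:\mathcal C\to\{\pm1\}$ a character, and $\ell$ a rational prime. Put $e(\q)=\N\q^{\kappa-1}+\chi(\q)$ and $j=(2\kappa-2)d$. Then every class in $\mathcal C$ contains infinitely many primes $\q$ with
$$\ord_\ell e(\q)\leq\ord_\ell w_j .$$
If $K=\Q$, $\ell\notin S$ and $(\ell-1)\nmid(\kappa-1)$, we can even require $\ell\nmid e(\q)$.
\end{lem}
\begin{proof}
Lift the given class to $\sigma\in\operatorname{Gal}(K^{\rm ab}/K)$, and let $\varepsilon$ be the $\ell$-adic cyclotomic character. Choose $a$ attaining the minimum in \eqref{wmin}. Let $\tau$ be the Artin symbol of the idele equal to $a^2$ at the primes above $\ell$ and to 1 elsewhere. Then $\tau$ is trivial on $H$, and $\varepsilon(\tau)=a^{\pm 2d}$. The numbers
$$\varepsilon(\sigma)^{\kappa-1}+\chi(\sigma)\quad\mbox{and}\quad\varepsilon(\sigma\tau)^{\kappa-1}+\chi(\sigma\tau)$$
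therefore differ by a unit times $a^j-1$, and one of them has order at most $\ord_\ell w_j$. Now apply Chebotarev's theorem to $H(\mu_{\ell^b})/K$ with $b>\ord_\ell w_j$.

In the situation of the last assertion, the residue of $q$ modulo $\ell$ can be prescribed independently of its class, and $q^{\kappa-1}$ takes at least two values modulo $\ell$.
\end{proof}

\begin{prop}\label{integral}
Let $L$ be a lattice of rank $m=2k\geq 4$ with an admissible set $S$, and let $w=w_{(2k-2)d}$. Choose any nonzero $n_\p\in\n_\p$ for each $\p\in S$, and put
$$\rho_0=\gamma_m^d\,\Delta^{1/2-k}D^{-1/2}\prod_{\p\in S}\N(n_\p\n_\p^{-1})^{k-1}\beta_\p(n_\p)\prod_{\p\notin S}(1-\chi(\p)\N\p^{-k}).$$
Then $w^2\rho_0\in2\Z$. If $K=\Q$, this remains true after removing from $w$ all primes $\ell\notin S$ with $(\ell-1)\nmid(k-1)$.
\end{prop}
\begin{proof}
The character $\chi$ of $L$ is unramified at the finite primes outside $S$, so it is a character of $\mathcal C$. Fix a prime $\ell$. Let $x$ be the idele with components $n_\p$ at $\p\in S$ and 1 elsewhere. Use Lemma \ref{primes}, with $\kappa=k$, to choose a prime $\q$ in the class of a complex conjugation, and then a prime $\q'\neq\q$ in the class of $(x\pi_\q)^{-1}$.

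We have $x\pi_\q\pi_{\q'}\in nU$ for some $n\in K^\times$. This $n$ is totally positive, lies in $n_\p(\OO_\p^\times)^2$ for $\p\in S$, has order 1 at $\q$ and $\q'$, and is a unit elsewhere. As $\q$ is $S$-inert, \eqref{siegel} and \eqref{good} give
$$r(n)=\rho(n)=\rho_0\,e(\q)e(\q').$$
But $r(n)$ is an even integer. Thus $\rho_0$ is rational, and $\ord_\ell(\rho_0/2)\geq-\ord_\ell(e(\q)e(\q'))$. Both assertions now follow from the bounds in Lemma \ref{primes}, since $\rho_0$ does not depend on $\ell$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $L$ be of Liouville type and rank $2k$, and let $S$ be admissible for $L$. In Proposition \ref{integral} take each $n_\p$ to be a generator of $\n_\p$ with $\beta_\p(n_\p)>0$. Then $\rho_0>0$, and hence $w^2\rho_0\geq 1$.

We estimate the local factors of $\rho_0$. By Lemma \ref{density}, the dyadic primes contribute at most $8^d$, and the other divisors of $\D$ at most $D^{1/3}$. By \eqref{good}, the remaining primes contribute at most
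$$\prod_{p>2}(1+p^{-2})^d=(12/\pi^2)^d .$$
Since $96/\pi^2<10$, we obtain
\begin{equation}\label{master}
\Delta^{k-1/2}D^{1/6}\leq w_{(2k-2)d}^2\,(10\gamma_{2k})^d .
\end{equation}

By \eqref{wsize}, the right side is at most $(C^k\gamma_{2k})^d$ for an absolute constant $C$. Since $\gamma_{2k}=(2\pi)^k/(k-1)!$, this is less than 1 for large $k$. So $k$ is bounded, and we may regard it as fixed.

We have $10\gamma_4=40\pi^2<54^{3/2}$ and $\gamma_{2k+2}/\gamma_{2k}=2\pi/k$. Hence $10\gamma_{2k}<54^{k-1/2}$ for all $k\geq2$. Now \eqref{master} and \eqref{wsize} give $\Delta^{1/d}\leq54+o(1)$ as $d\to\infty$. On the other hand, every totally real field of sufficiently large degree has $\Delta^{1/d}>60$; see \cite{Od}. So $d$ is bounded.

With $k$ and $d$ bounded, \eqref{master} bounds $\Delta$ and $D$. This leaves finitely many fields, by Hermite's theorem, and finitely many similarity classes over each. \qed

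\section{Proof of Theorem \ref{sixteen}}

In this section $K=\Q$. Sums of 4, 6, 8 and 10 squares are of Liouville type. So are the root lattices $D_4^3$ and $E_8^2$, because there are no nonzero cusp forms of weight 6 and level 2, or of weight 8 and level 1. So is $A_2^7$, because the cusp forms of weight 7 for $\Gamma_1(3)$ are the multiples of $\sum\alpha^6e^{2\pi i|\alpha|^2z}$, where $\alpha$ runs over the Eisenstein integers. It remains to exclude the larger ranks.

Suppose then that $L$ is of Liouville type and rank $2k$, with $k\geq 9$. We view $\chi$ as a primitive Dirichlet character of conductor $f$. Then $\chi(-1)=(-1)^k$, and $D/f$ is the square of an integer. Write $f_p$ for the $p$-part of $f$, and $\omega(f)$ for the number of primes dividing $f$. For $p\mid 2D$, let $I_p$ be the additive subgroup of $\Q$ generated by the numbers
$$F_p(n)=f_p^{k-1/2}\,|D|_p^{1/2}\,|n|_p^{1-k}\,\frac{\beta_p(n)}{1-\chi(p)p^{-k}},\qquad 0\neq n\in\Z_p .$$

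\begin{lem}\label{local}
\begin{enumerate}
\item[(a)] If $p\nmid f$, then $1\in I_p$. If $p\mid f$, then $2\in I_p$.
\item[(b)] If $p\mid D$ and $p\nmid f$, there are $\eta\in\{0,\pm1\}$ and $1\leq i<k$ such that $1/h_p\in I_p$, where
$$h_p=\frac{p^k-\chi(p)}{\gcd(p^k-\chi(p),\,2(p^i-\eta))}\geq\frac{p^{k/2}-1}{2}.$$
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $\psi$ be a character of $\Q_p$ with kernel $\Z_p$, and let $\chi_p(t)$ be the Hilbert symbol $((-1)^kD,t)_p$. The evaluation of quadratic Gauss sums \cite{We} gives an integer $a\geq0$ and a complex number $u$ of absolute value 1 such that
$$\int_{L_p}\psi(tQ(x))\,dx=u\,\chi_p(t)\,|D|_p^{-1/2}|t|_p^{-k}\qquad\mbox{for } |t|_p>p^a .$$
Let $v=\ord_p n\geq a$. Below, $c_1,c_2,c_3$ are independent of $n$. By Fourier inversion,
$$\beta_p(n)=c_1+u|D|_p^{-1/2}J(n),\qquad J(n)=\int_{|t|_p>p^a}\chi_p(t)|t|_p^{-k}\psi(-tn)\,dt .$$
If $p\nmid f$, then with $z=\chi(p)p^{1-k}$ we have
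$$J(n)=\Big(1-\frac1p\Big)\sum_{a<b\leq v}z^b-\frac{z^{v+1}}p=c_2+z^v\,\frac{1-z/p}{1-1/z}.$$
If $p\mid f$, only the $t$ with $|tn|_p=f_p$ contribute. They give a Gauss sum, and $J(n)$ is $\chi_p(n)|n|_p^{k-1}$ times a constant of absolute value $f_p^{1/2-k}$. In both cases
$$F_p(n)=c_3|n|_p^{1-k}+\frac{u'\chi_p(n)}{1-\chi(p)p^{k-1}}$$
with a constant $u'$ of absolute value 1. If $p\nmid f$, the rational number $F_p(pn)-p^{k-1}F_p(n)$ is therefore $\pm1$. If $p\mid f$, take a unit $b$ with $\chi_p(b)=-1$; then $F_p(n)-F_p(bn)=\pm2$.

(b) Modulo $p$, the form $Q$ is nonzero and $B$ is degenerate. So the proportion of $x\in L/pL$ with $Q(x)\neq0$ is $(1-1/p)(1-\eta p^{-i})$ for some $\eta$ and $i$ as stated. Here $\eta=\pm1$ if $Q$ comes from a nondegenerate form of even dimension $2i$, and $\eta=0$ otherwise. The sum of $F_p$ over the square classes of units is thus a power of $p$ times $2(p^i-\eta)/(p^k-\chi(p))$. Since $1\in I_p$, it follows that $1/h_p\in I_p$.

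Finally, put $b=\gcd(p^k-\chi(p),p^i-\eta)$. If $\eta=0$, then $b=1$. Otherwise $p^{\gcd(i,k)}\equiv\pm1$ mod $b$, so $b\leq p^{k/2}+1$. This gives the lower bound for $h_p$.
\end{proof}

Let $w=w_{2k-2}$, and let $w(\ell)$ be its $\ell$-part. Let $\Sigma$ be the set of primes $\ell$ such that $\ell-1$ divides $2k-2$ but not $k-1$, and put
$$V=\prod_{(\ell-1)\mid(k-1)}w(\ell),\qquad W=V\prod_{\ell\in\Sigma,\ \ell\mid D}w(\ell).$$
The functional equation reads $|L(1-k,\chi)|=2\gamma_{2k}^{-1}f^{k-1/2}L(k,\chi)$. With $S$ the set of prime divisors of $2D$, it shows that
$$\rho_0=\frac{2}{|L(1-k,\chi)|}\prod_{p\in S}F_p(n_p).$$
The $n_p$ can be chosen independently, so Lemma \ref{admissible} and Proposition \ref{integral} give $W^2\prod I_p\subseteq L(1-k,\chi)\Z$. By Lemma \ref{local},
\begin{equation}\label{divides}
\frac{2^{\omega(f)}W^2}{L(1-k,\chi)\prod_{p\mid D,\ p\nmid f}h_p}\in\Z .
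\end{equation}
In particular, {\em the odd part of the numerator of $L(1-k,\chi)$ divides $w^2$}.

We next derive an inequality from \eqref{divides}. For $\ell\in\Sigma$ we have $w(\ell)=\ell^{1+a}$ with $a=\ord_\ell(k-1)$. Unless $(k,\ell)=(10,3)$, we have $k\geq6+4a$, and hence $w(\ell)^2\leq(\ell^{k/2}-1)/2$. In the exceptional case this holds after multiplying the right side by 7. Put $\delta=7$ if $k=10$, and $\delta=1$ otherwise. Using $L(k,\chi)>0.99$ and the lower bound for $h_p$, we obtain
\begin{equation}\label{size}
\prod_{p\mid f}\phi_p\leq R_k:=\frac{\delta\gamma_{2k}V^2}{1.98},\qquad\mbox{where }\ \phi_p=\begin{cases}f_p^{k-1/2}/2&\mbox{if $p\notin\Sigma$},\\ p^{(k-1)/2}&\mbox{if $p\in\Sigma$}.\end{cases}
\end{equation}
Every $\phi_p$ exceeds 1, and $\gamma_{2k}$ decreases for $k\geq 9$.

\begin{proof}[Proof of Theorem \ref{sixteen} ($k$ odd)]
Here $V=2w_{k-1}$, and the primes in $\Sigma$ are $1$ mod 4. Since $\chi$ is odd, some prime divisor of $f$ is not in $\Sigma$. Thus $3^{k-1/2}/2\leq R_k$.

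The odd part of $V$ divides $2^{k-1}-1$, so $V\leq(k-1)2^{k+2}$. Consequently
$$\frac{(k-1)!}{(k-1)^2}\Big(\frac3{8\pi}\Big)^k<28,$$
which is false for $k\geq33$. For $k=21,23,\ldots,31$ the values of $V$ are $26400$, $1104$, $262080$, $48$, $13920$, $343728$. These give $R_k<1.5\cdot10^9<3^{k-1/2}/2$. For $k=15$ we have $V=48$ and $R_k<13000$, which is also too small.

The remaining $k$ are listed below. In each row, \eqref{size} shows that $f$ has only one prime divisor, and then $f^{k-1/2}\leq 2R_k$ leaves the conductors shown.
$$\begin{array}{c|c|c|c|c}
k&V&\Sigma&R_k<&f\\ \hline
9&960&\{17\}&1.8\cdot10^8&3,4,7,8\\
11&528&\{5\}&2.4\cdot10^7&3,4\\
13&131040&\emptyset&4.4\cdot10^{11}&3,4,7,8\\
17&32640&\emptyset&9.6\cdot10^8&3\\
19&57456&\{5,13,37\}&3.9\cdot10^8&3
\end{array}$$
The twelve values $L(1-k,\chi)$ are found from
$$\sum_{n\geq0}L(-n,\chi)\frac{t^n}{n!}=\frac{1}{1-e^{ft}}\sum_{a=1}^f\chi(a)e^{at}.$$
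The odd parts of their numerators, in the same order, are as follows.
$$\begin{array}{c|l|l}
k&\mbox{odd parts of the numerators}&\mbox{odd part of }w\\ \hline
9&809,\ 1385,\ 8831,\ 250737&3\cdot5\cdot17\\
11&1847,\ 50521&3\cdot5^2\cdot11\\
13&55601,\ 2702765,\ 46095331,\ 7828053417&3^2\cdot5\cdot7\cdot13\\
17&126235201&3\cdot5\cdot17\\
19&8806171927&3^3\cdot5\cdot7\cdot13\cdot19\cdot37
\end{array}$$
None of them divides $w^2$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sixteen} ($k$ even)]
Now $V=8$ and $R_k<6\cdot10^4$. The primes in $\Sigma$ are $3$ mod 4, and $3\in\Sigma$. A prime divisor $p\notin\Sigma$ of $f$ would have $\phi_p\geq4^{19/2}/2>R_k$. So if $f>1$, then $f$ has at least two prime divisors in $\Sigma$, because $\chi$ is even. This is impossible too, since $21^{9/2}>R_k$. Hence $f=1$, and \eqref{size} becomes $1\leq R_k$, which forces $k\leq20$.

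For $k=12,16,18,20$, the numerator of $\zeta(1-k)$ is divisible by $691$, $3617$, $43867$, $283$, respectively. These primes do not divide $w$. We are left with
$$k=10,\quad\zeta(-9)=-\tfrac1{132},\quad w=2^3\cdot3^3\cdot7\cdot19;\qquad k=14,\quad\zeta(-13)=-\tfrac1{12},\quad w=24 .$$
There is no even unimodular lattice of rank 20 or 28, so $D>1$. Let $p$ be any prime divisor of $D$, with $i$, $\eta$ and $h_p$ as in Lemma \ref{local}(b). By \eqref{divides}, the part of $h_p$ composed of primes that are $1$ mod $k$ divides 11.

Let $A$ and $A'$ be the parts prime to $k/2$ of $(p^{k/2}-1)/(p-1)$ and $(p^{k/2}+1)/(p+1)$. The prime $k/2$ divides each quotient at most once. Hence $A>11$, and $A'>11$ unless $(k,p)=(10,2)$. Both numbers are odd. The order of $p$ is $k/2$ modulo every prime factor of $A$, and $k$ modulo every prime factor of $A'$. So all these prime factors are $1$ mod $k$.

It follows that $A\nmid h_p$, so $A$ has a prime factor in common with $p^i-\eta$. This forces $i=k/2$ and $\eta=1$. Then $A'$ is prime to $2(p^i-\eta)$, and so $A'\mid h_p$. We conclude that $k=10$ and $p=2$. Thus the square $D$ is a power of 4.

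In this last case $132W^2I_2\subseteq\Z$. Since $31$ divides $2^{10}-1$ but not $132W^2$, we get $\beta_2(n)\in31\Z[\frac12]$ for all $n\neq0$. Put $N=2D$ and $\xi=e^{2\pi i/N}$, and let $\mu_a$ be the proportion of $x\in L/NL$ with $Q(x)\equiv a$ mod $N$. If $N\nmid a$, then $\mu_a$ is the integral of the locally constant function $\beta_2$ over $a+N\Z_2$, and hence lies in $31\Z[\frac12]$. As $\sum\mu_a=1$,
$$\sum_{a\bmod N}\mu_a\xi^a\equiv1\mod 31\Z[\tfrac12,\xi].$$
Milgram's formula \cite[Appendix 4]{MH}, applied to the dual of $L$ scaled by $N$, evaluates the left side as
$$e^{2\pi i\cdot20/8}D^{1/2}N^{-10}=-2^b$$
with $b\in\Z$. But $-1$ is not a power of 2 modulo 31. This contradiction completes the proof.
\end{proof}

\section{Proof of Theorem \ref{few}}\label{newforms}

In this section $L$ is a $\Z$-lattice of any rank $m\geq3$. The letter $C$ denotes absolute constants, not always the same.

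\begin{lem}\label{small}
There is a positive integer $n$ with $0<\rho(n)\leq C^m m^{-m/2}D^{-1/7}$.
\end{lem}
\begin{proof}
Let $P$ be the product of the odd primes with $s_p\leq2$, so that $P^{m-2}\mid D$. For each $p\mid2P$, choose a square class of units on which $\beta_p>0$. The indicator function of the integers in all these classes is an average, with signs, of the $2^{\omega(P)+2}$ real characters modulo $8P$. By the P\'olya--Vinogradov inequality, the number of such integers in $[1,X]$ is
$$2^{-\omega(P)-2}\frac{\varphi(8P)}{8P}X+O(\sqrt P\log8P).$$
So one of them satisfies $n\leq CP^{2/3}$. Then $n^{m/2-1}\leq C^mD^{1/3}$ and $n\leq CD$.

If $p\nmid 2P$, then $L_p$ is split by a unimodular ternary lattice. The density of that ternary lattice always lies between $1-1/p$ and $1+1/p$, and $\beta_p$ is an average of its translates. Together with \eqref{unit} and Lemma \ref{density}(a), this shows that $0<\beta_p(n)\leq2$ for all odd $p$, and $0<\beta_2(n)\leq8$.

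If $m\geq4$, the product of $\beta_p(n)$ over $p\nmid2nD$ is positive and bounded, by \eqref{unit}. If $m=3$, it is $\prod(1+\psi(p)/p)$, where $\psi=\left(\frac{-8nD}{\cdot}\right)$. This is positive and at most $L(1,\psi)\leq C\log8nD$. In either case $0<\prod_p\beta_p(n)\leq CD^{1/42}$. The lemma now follows from \eqref{siegel} and Stirling's formula.
\end{proof}

Let $\theta$ and $E$ be the modular forms with coefficients $r(n)$ and $\rho(n)$. If $m$ is even, put $\kappa=m/2$, and let $T_q$ be the Hecke operator $T(q)$. If $m$ is odd, put $\kappa=m-1$ and $\chi=1$, and let $T_q$ be $T(q^2)$. Here $q$ is a prime not dividing $2D$. These operators preserve integrality of coefficients. With $e(q)=q^{\kappa-1}+\chi(q)$, we have
$$E|T_q^2=e(q)^2E,\qquad\mbox{and}\qquad E|T_q=e(q)E\ \mbox{ if $m$ is odd}.$$
For even $m$ this follows from \eqref{siegel} and \eqref{good}. For odd $m$, Eichler's commutation relation expresses $\theta|T_q$ through $\theta$ and the theta series of the $q$-neighbors of $L$ (see \cite{SP}). Averaging over the genus shows that $E$ is an eigenform, and the constant term gives the eigenvalue.

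The cusp form $\theta-E$ splits into simultaneous eigenforms of the $T_q$. By the theory of newforms \cite{Li} and the Shimura correspondence \cite{Sh, Ci},
$$\theta-E=G_0+\sum_gG_g,\qquad G_g\neq0,\quad G_g|T_q=a_g(q)G_g .$$
Here $g$ runs over distinct newforms of weight $\kappa$ and character $\chi$, of level dividing a power of $2D$. The form $G_0$ is zero unless $m=3$. In that case it is a combination of unary theta series, with eigenvalues $\psi(q)(q+1)$ for odd quadratic characters $\psi$ unramified outside $2D$. By definition, $\mathcal F=\mathcal F(L)$ is the set of those $g$ that have no CM. Since $\theta-E$ has rational coefficients, the $G_g$ have algebraic coefficients and $\mathcal F$ is stable under Galois conjugation.

For each prime $p$, fix an element $\sigma_p$ of a decomposition group at $p$ in $\operatorname{Gal}(\overline\Q/\Q)$ that induces the arithmetic Frobenius. For an embedding $\iota:\overline\Q\to\overline\Q_\ell$, let $V_{g,\iota}$ be Deligne's two-dimensional representation attached to $g$, on which $\sigma_q$ has trace $\iota(a_g(q))$ for $q\nmid2\ell D$.

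\begin{lem}\label{trace}
There is an algebraic integer $t_g(p)$ such that $\sigma_p$ has trace $\iota(t_g(p))$ on $V_{g,\iota}$ for all $\ell\neq p$ and all $\iota$. It satisfies $|t_g(p)|\leq p^{\kappa/2}+p^{\kappa/2-1}$, and $t_{\tau g}(p)=\tau(t_g(p))$ for all $\tau\in\operatorname{Gal}(\overline\Q/\Q)$.
\end{lem}
\begin{proof}
By Carayol's theorem \cite{Ca}, for $\ell\neq p$ the Frobenius-semisimple Weil--Deligne representation of $V_{g,\iota}$ at $p$ corresponds to the local component of $g$ under the local Langlands correspondence. This gives an algebraic number $t_g(p)$ with the first property. The last property follows from $V_{\tau g,\iota}\cong V_{g,\iota\tau}$.

The product of the two eigenvalues of $\sigma_p$ is $p^{\kappa-1}$ times a root of unity. If the local component is supercuspidal, a power of $\sigma_p$ acts as a scalar. Both eigenvalues are then $p^{(\kappa-1)/2}$ times roots of unity. Otherwise some Dirichlet twist of $g$ has a nontrivial Euler factor at $p$. A reciprocal root $\alpha$ of this factor is an algebraic integer, and $\alpha\bar\alpha$ is $p^{\kappa-1}$ or $p^{\kappa-2}$ by \cite{De, Li}. Up to roots of unity, the eigenvalues are $\alpha,\bar\alpha$ or $\alpha,p\bar\alpha$, respectively. The integrality and the bound follow.
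\end{proof}

For $p\nmid2D$ we have $t_g(p)=a_g(p)$. For every prime $p$, put $e(p)=p^{\kappa-1}+\chi(\sigma_p)$ and
$$H_p(X)=\prod_t(X^2-t^2),\qquad\Pi_p=H_p(e(p)),$$
where $t$ runs over the {\em distinct} numbers $t_g(p)$ with $g\in\mathcal F$. By Lemma \ref{trace}, $H_p\in\Z[X]$.

\begin{prop}\label{denominator}
Let $w=w_{2\kappa-2}$. For all $n\geq1$, the number $2w^2\Pi_p\,\rho(n)$ lies in $\Z[1/p]$. It lies in $\Z$ if $p\nmid2D$.
\end{prop}
\begin{proof}
Fix a prime $\ell$, and let $S$ be the set of prime divisors of $2D$. By Lemma \ref{primes} there is an $S$-inert prime $q$ with $\ord_\ell e(q)\leq\ord_\ell w$. Let $R=2T_q^2$ if $m$ is even, and $R=T_q(T_q+e(q))$ if $m$ is odd. Then $R$ annihilates $G_0$ and every $G_g$ with $g\notin\mathcal F$, while $E|R=2e(q)^2E$. Let $b_g$ be the $n$-th coefficient of $G_g|R$. For each prime $q'\nmid2D$, the $n$-th coefficient of $\theta|RH_p(T_{q'})$ is
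\begin{equation}\label{coefficient}
2e(q)^2H_p(e(q'))\rho(n)+\sum_{g\in\mathcal F}H_p(a_g(q'))\,b_g\in\Z .
\end{equation}
If $p\nmid2D$, take $q'=p$. The sum vanishes, so $2w^2\Pi_p\rho(n)$ is $\ell$-integral.

In general, suppose $\ell\neq p$ and fix $\iota:\overline\Q\to\overline\Q_\ell$. Apply Chebotarev's theorem to the direct sum of $\chi$, the cyclotomic character and the $V_{g,\iota}$. It gives a sequence of primes $q'$ along which $e(q')\to e(p)$ and $\iota(a_g(q'))\to\iota(t_g(p))$ for all $g\in\mathcal F$. The $\ell$-adic limit of \eqref{coefficient} is $2e(q)^2\Pi_p\rho(n)$, which is therefore $\ell$-integral. So is $2w^2\Pi_p\rho(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{few}]
Put $\nu=|\mathcal F|$, and take $n$ as in Lemma \ref{small}. By \eqref{wsize}, $w\leq C^m$.

Suppose that $m\geq5$, so that $3\leq\kappa\leq m$. For $p\geq3$,
$$|t_g(p)|\leq p^{\kappa/2}+p^{\kappa/2-1}<p^{\kappa-1}-1\leq e(p).$$
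Hence $0<|\Pi_p|\leq(2e(p)^2)^\nu\leq p^{2\kappa\nu}$. By Proposition \ref{denominator}, $2w^2\Pi_3\Pi_5\rho(n)$ is a nonzero element of $\Z[1/3]\cap\Z[1/5]=\Z$. Therefore
$$m^{m/2}D^{1/7}\leq C^m|\Pi_3\Pi_5|\leq C^m15^{2m\nu},$$
which gives (a). Under the hypothesis of (b), the numbers $t_g(3)$ and $t_g(5)$ are algebraic integers of degree at most $h$, whose conjugates are bounded in terms of $m$. They lie in a finite set independent of $L$. So $\Pi_3\Pi_5$ is bounded, and hence so is $D$.

Suppose that $m$ is 3 or 4, so that $\kappa=2$. Let $p$ be the least prime $\geq7$ not dividing $D$; then $p\leq C\log D$. Since $|a_g(p)|\leq2\sqrt p<p-1\leq e(p)$, the integer $2w^2\Pi_p\rho(n)$ is nonzero. Thus
$$D^{1/7}\leq C|\Pi_p|\leq Cp^{4\nu},$$
which gives (a). If all $g\in\mathcal F$ have rational coefficients, there are at most $4\sqrt p+1$ distinct values $a_g(p)$, and we may replace $\nu$ by this number. Then $\log D\leq C\sqrt p\log p$, and $D$ is bounded. This proves (b).
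\end{proof}

\begin{thebibliography}{99}

\bibitem{Ca} H. Carayol, {\em Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 19} (1986), 409--468.

\bibitem{Ci} B. A. Cipra, {\em On the Niwa--Shintani theta-kernel lifting of modular forms}, Nagoya Math. J. {\bf 91} (1983), 49--117.

\bibitem{De} P. Deligne, {\em La conjecture de Weil. I}, Publ. Math. IH\'ES {\bf 43} (1974), 273--307.

\bibitem{EKM} A. G. Earnest, J. Y. Kim and N. D. Meyer, {\em Strictly regular quaternary quadratic forms and lattices}, J. Number Theory {\bf 144} (2014), 256--266.

\bibitem{Ko68} L. A. Kogan, {\em Theory of modular forms and the problem of finding formulas for the number of representations of numbers by positive quadratic forms} (Russian), Dokl. Akad. Nauk SSSR {\bf 182} (1968), 259--261.

\bibitem{Ko69} L. A. Kogan, {\em Liouville formulas and cusp forms generated by generalized binary theta series} (Russian), Litovsk. Mat. Sb. {\bf 9} (1969), no. 3.

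\bibitem{Ko71} L. A. Kogan, {\em Vinogradov's conjecture on the least quadratic nonresidue and representation of numbers by quadratic forms} (Russian), Dokl. Akad. Nauk SSSR {\bf 198} (1971), 1263--1264.

\bibitem{Ko97} L. A. Kogan, {\em Representation of numbers by quadratic forms}, Proc. Steklov Inst. Math. {\bf 218} (1997), 243--256.

\bibitem{Li} W.-C. W. Li, {\em Newforms and functional equations}, Math. Ann. {\bf 212} (1975), 285--315.

\bibitem{Ma} B. Mazur, {\em Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES {\bf 47} (1977), 33--186.

\bibitem{MH} J. Milnor and D. Husemoller, {\em Symmetric bilinear forms}, Springer, 1973.

\bibitem{Od} A. M. Odlyzko, {\em Bounds for discriminants and related estimates for class numbers, regulators and zeros of zeta functions: a survey of recent results}, S\'em. Th\'eor. Nombres Bordeaux (2) {\bf 2} (1990), 119--141.

\bibitem{OM} O. T. O'Meara, {\em Introduction to quadratic forms}, Springer, 1963.

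\bibitem{Pf} H. Pfeuffer, {\em Einklassige Geschlechter totalpositiver quadratischer Formen in totalreellen algebraischen Zahlk\"orpern}, J. Number Theory {\bf 3} (1971), 371--411.

\bibitem{Ra} R. A. Rankin, {\em Sums of squares and cusp forms}, Amer. J. Math. {\bf 87} (1965), 857--860.

\bibitem{SP} R. Schulze-Pillot, {\em Thetareihen positiv definiter quadratischer Formen}, Invent. Math. {\bf 75} (1984), 283--299.

\bibitem{Se} J.-P. Serre, {\em Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES {\bf 54} (1981), 123--201.

\bibitem{Sh} G. Shimura, {\em On modular forms of half integral weight}, Ann. of Math. (2) {\bf 97} (1973), 440--481.

\bibitem{Si} C. L. Siegel, {\em \"Uber die analytische Theorie der quadratischen Formen I, III}, Ann. of Math. (2) {\bf 36} (1935), 527--606; {\bf 38} (1937), 212--291.

\bibitem{Th} K. Thompson, {\em The sum of four squares over real quadratic number fields}, arXiv:1610.06935.

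\bibitem{Va} I. Varma, {\em Finding elementary formulas for theta functions associated to even sums of squares}, arXiv:1111.0572.

\bibitem{We} A. Weil, {\em Sur certains groupes d'op\'erateurs unitaires}, Acta Math. {\bf 111} (1964), 143--211.

\end{thebibliography}

\end{document}
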